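\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autf}{Autf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\UT}{UT}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{clm}{Claim}

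\title{On Lascar groups of finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous structure, $G$-compactness, Lascar group, reconstruction}
\subjclass[2020]{03C15, 03C35, 03C45, 20B27}

\begin{document}

\begin{abstract}
We construct a structure which is homogeneous in a finite relational language and whose theory is not $G$-compact. We also show that every second countable pro-$p$ group is the Lascar group of such a structure. As a consequence, two such structures can have isomorphic automorphism groups without being bi-interpretable. The classical $\omega$-categorical examples of these phenomena use relations of unbounded arity.

The arity is brought down by a general transfer theorem: if an $\omega$-categorical structure is quantifier-free definable in an arbitrary structure with finitely many relations, then it is interpretable in a finitely homogeneous structure with the same Lascar group.
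\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{finitely homogeneous} if its language is finite and relational, and every isomorphism between its finite substructures extends to an automorphism. These are the countable models of complete theories with quantifier elimination in a finite relational language. They are $\omega$-categorical, and the type of a tuple is determined by the types of its subtuples of some fixed length. One might expect this to keep strong types under control. We show that it does not.

Recall the invariants in question. A complete theory $T$ has a Lascar group $\gal_L(T)$, which permutes the classes of all bounded, invariant equivalence relations. Its largest Hausdorff quotient $\gal_{KP}(T)$ plays the same role for bounded, type-definable equivalence relations, and $T$ is \emph{$G$-compact} when the two groups agree. Lascar \cite{La} introduced these ideas in order to reconstruct $\omega$-categorical theories from their models. Hrushovski, Krupi\'nski and Pillay \cite{HKP} proved that amenability of $T$ implies $G$-compactness, with an absolute bound on the diameters of Lascar strong types.

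In the other direction, the first non $G$-compact theories were found by Casanovas, Lascar, Pillay and Ziegler \cite{CLPZ}, using the $n$-fold covers of a circle for all $n$. Ivanov \cite{Iv} obtained an $\omega$-categorical example by interpreting these covers on longer and longer tuples. A similar device, going back to Cherlin and Hrushovski, was used by Evans and Hewitt \cite{EH}. They realized every second countable profinite group as a quotient of an oligomorphic group, and found $\omega$-categorical structures whose automorphism groups are abstractly, but not topologically, isomorphic. All these constructions add new relations in infinitely many arities. Whether such behavior is possible for finitely homogeneous structures is a natural problem; see \cite{Mac} for the related questions on closed normal subgroups and reconstruction.

Our main result, proved in Section \ref{sec:noncompact}, is the following.

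\begin{thm}\label{thm:main}
There is a finitely homogeneous structure whose theory is not $G$-compact.
\end{thm}

In particular, the bound on Lascar diameters from \cite{HKP} has no counterpart in terms of the size and arity of a language eliminating quantifiers. On the way, in Section \ref{sec:compact}, we realize a large class of compact groups.

\begin{thm}\label{thm:prop}
Let $p$ be a prime and $\Gamma$ a second countable pro-$p$ group. There is a finitely homogeneous structure $M$ such that $\gal_L(\Th(M))\cong\Gamma$ as topological groups.
\end{thm}

\begin{cor}\label{cor:reconstruction}
There are two finitely homogeneous structures whose automorphism groups are isomorphic as abstract groups, but not as topological groups. In particular, these structures are not bi-interpretable.
\end{cor}

In all three statements, relations of arity at most $6$ suffice.

The proofs have two independent ingredients. The first is the transfer theorem of Section \ref{sec:transfer}. Call an $\omega$-categorical structure $N$ \emph{coded} if its definable relations are quantifier-free definable in some structure with finitely many relations on the same set. We cannot just add the code to $N$, as this would usually destroy the Galois group. Instead, every pair of points carries its own version of the code, and the pairs are ranked. On a finite set, only the versions belonging to its top-ranked pairs have to be correct. In an amalgam, the new pairs are ranked above the old ones, so the old versions never need to be reconciled. The resulting Fra\"iss\'e limit has the same Lascar group as $N$.

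The second ingredient is a supply of coded structures with large Galois groups. We let the unipotent group of a path algebra act by triangular polynomial maps, and show that the coefficients of such a map survive composition with the elements of a certain oligomorphic group. Amenability then gives $G$-compactness, which identifies the Lascar group.

Several ideas are borrowed. The oligomorphic group just mentioned is built from a generalized wreath product over a poset, in the sense of \cite{Ho}. Our use of the pairing $\sum_d x_dy_d$ on finitely supported vectors was suggested by the work of Brenner, Hubi\v cka, Jahel and Ne\v set\v ril \cite{BHJN}, where it obstructs Ramsey expansions in languages with function symbols. The lower bound on Lascar distance in covers of the circle is that of \cite{CLPZ}, and the deduction of Corollary \ref{cor:reconstruction} follows the strategy of \cite{EH}.

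\section{Preliminaries on Lascar groups}

We refer to \cite{LaPi}, \cite{CLPZ} and \cite{Zi} for background. ``Definable'' means ``definable without parameters''. Permutation groups carry the pointwise convergence topology. If $G\leq\Sym(\Omega)$ is closed and oligomorphic, with $\Omega$ countable, the \emph{canonical structure} of $G$ is $\Omega$ with all $G$-invariant relations. It is $\omega$-categorical, with automorphism group $G$.

Let $\C$ be a monster model of $T$. For small tuples, write $\Theta(\bar a,\bar b)$ if $\bar a,\bar b$ are the first two terms of an infinite indiscernible sequence. Let $d(\bar a,\bar b)\in\mathbb N\cup\{\infty\}$ be the distance in the graph $\Theta$. It agrees up to a factor of $2$ with the Lascar distance used in \cite{HKP}. The following is standard.

\begin{fct}\label{fct:lascar}
\begin{enumerate}[label=(\roman*)]
\item Tuples $\bar a,\bar b$ have the same Lascar strong type if and only if $d(\bar a,\bar b)<\infty$. If they have the same type over a model, then $d(\bar a,\bar b)\leq 2$.
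\item $d(\bar a,\bar b)\leq n$ if and only if this holds for all corresponding finite subtuples.
\item Let $\bar m$ enumerate a small model $M$. Then $\sigma\in\autf_L(\C)$ if and only if $d(\bar m,\sigma\bar m)<\infty$. The group $\gal_L(T)=\aut(\C)/\autf_L(\C)$ has the quotient topology for the map $\tp(\sigma\bar m/M)\mapsto\sigma\autf_L(\C)$, defined on the space $S_{\bar m}(M)$ of extensions of $\tp(\bar m)$ to $M$.
\end{enumerate}
\end{fct}

The theory $T$ is $G$-compact if and only if $\gal_L(T)$ is Hausdorff. In that case Lascar and Kim-Pillay strong types agree on all small tuples, including tuples of imaginaries.

In an $\omega$-categorical theory, a bounded, invariant equivalence relation on finite tuples is definable and has finitely many classes. So $\gal_{KP}(T)$ is the group of elementary permutations of $\operatorname{acl}^{eq}(\emptyset)$, which can be restated as follows.

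\begin{fct}\label{fct:KP}
If $N$ is countable and $\omega$-categorical, then the natural map $\aut(N)\to\gal_{KP}(\Th(N))$ is the profinite completion of $\aut(N)$, i.e.\ the inverse limit of its quotients by open normal subgroups of finite index.
\end{fct}

We will also use two results on amenability.

\begin{fct}[{\cite[Theorem 0.7]{KrPi}, generalized in \cite{HKP}}]\label{fct:amenable}
If $N$ is countable and $\omega$-categorical, and $\aut(N)$ is amenable as a topological group, then $\Th(N)$ is $G$-compact.
\end{fct}

\begin{fct}[\cite{Pe}]\label{fct:pestov}
Every continuous action of $\aut(\Q,<)$ on a nonempty compact Hausdorff space has a fixed point.
\end{fct}

\section{Coded structures: definitions and the transfer theorem}\label{sec:transfer}

\begin{dfn}
Let $N$ be a countable $\omega$-categorical structure with universe $\Omega$. A \emph{code} for $N$ is a structure on $\Omega$ in a finite relational language $L_0$ such that any two finite tuples with the same atomic $L_0$-type are conjugate under $\aut(N)$. We count equality among the symbols of $L_0$. The \emph{arity} of the code is the largest arity of a symbol.
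\end{dfn}

The relations of a code need not be definable in $N$, and the code need not be homogeneous or $\omega$-categorical.

\begin{thm}\label{thm:transfer}
Suppose that $N$ has a code of arity $k$. Then there are a finitely homogeneous structure $M$, with relations of arity at most $k+2$, and a surjection $f\colon M\to\Omega$ such that:
\begin{enumerate}[label=(\roman*)]
\item the age of $M$ has strong amalgamation;
\item the kernel of $f$ is definable, and the group induced by $\aut(M)$ on $\Omega$ is exactly $\aut(N)$;
\item for finite tuples $\bar a\equiv\bar b$ in $M$,
\[ d(f\bar a,f\bar b)\leq d(\bar a,\bar b)\leq 2\,d(f\bar a,f\bar b)+2;\]
\item $f$ induces a topological isomorphism $\gal_L(\Th(M))\to\gal_L(\Th(N))$.
\end{enumerate}
\end{thm}

Fix $N$ and its code, and put $G:=\aut(N)$. The language $L$ of $M$ has a symbol $R^*$ of arity $r+2$ for each $R\in L_0$ of arity $r$. It also has one $4$-ary symbol $\trianglelefteq$, which we view as a binary relation on ordered pairs.

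\begin{dfn}
Let $A$ be a finite $L$-structure in which $\trianglelefteq$ is a total preorder on $A^2$. A map $f\colon A\to\Omega$, not necessarily injective, is a \emph{reading} of $A$ if the following holds. For every nonempty $X\subseteq A$ and every $\trianglelefteq$-greatest element $(u,v)$ of $X^2$, there is $g\in G$ such that
\[ R^*(u,v,\bar x)\iff R(gf\bar x)\qquad\text{for all $R\in L_0$ and all $\bar x$ from $X$.}\]
\end{dfn}

Readings restrict to substructures. If $f$ is a reading and $g\in G$, then $gf$ is a reading. Conversely, taking $X=A$ and using the definition of a code, we get

\begin{rem}\label{rem:unique}
If $f,f'$ are readings of $A$, then $f'=gf$ for some $g\in G$.
\end{rem}

\begin{lem}\label{lem:amalgam}
Let $B,C$ be finite $L$-structures whose intersection $A$ is a common, possibly empty, substructure. Let $f_B,f_C$ be readings of $B,C$ which agree on $A$. Then $f:=f_B\cup f_C$ is a reading of an $L$-structure $D$ on $B\cup C$ extending $B$ and $C$.
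\end{lem}

\begin{proof}
Call a pair in $D^2\setminus(B^2\cup C^2)$ \emph{new}. Amalgamate the total preorders on $B^2$ and $C^2$ over $A^2$ in any way. Then put all new pairs into a single class, strictly above $B^2\cup C^2$. For a tuple $(u,v,\bar x)$ contained neither in $B$ nor in $C$, declare that $R^*(u,v,\bar x)$ holds if and only if $(u,v)$ is new and $R(f\bar x)$ holds.

Let $X\subseteq D$ be nonempty. If $X\subseteq B$ or $X\subseteq C$, the condition on $X$ holds by assumption. Otherwise $X^2$ contains a new pair. Then all its greatest elements are new, and $g=1$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $\mathcal K$ be the class of pairs $(A,f)$ with $f$ a reading of $A$, where $f$ is recorded by countably many unary predicates. This class is hereditary and countable up to isomorphism. By Lemma \ref{lem:amalgam}, it has joint embedding and strong amalgamation. Let $(M,f)$ be its Fra\"iss\'e limit, where $M$ denotes the $L$-reduct. Every element of $\Omega$ is the value of a reading of a one-point structure, so $f$ is onto.

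For $g\in G$, composition with $g$ permutes $\mathcal K$, so $(M,gf)$ is also a Fra\"iss\'e limit of $\mathcal K$. Let $h\colon A\to A'$ be an isomorphism between finite substructures of $M$. By Remark \ref{rem:unique}, $fh=gf|_A$ for some $g\in G$. Thus $h$ extends to an isomorphism $(M,gf)\to(M,f)$, that is, to some $\sigma\in\aut(M)$ with $f\sigma=gf$. Hence $M$ is homogeneous.

\smallskip
(i) This follows from Remark \ref{rem:unique} and Lemma \ref{lem:amalgam}.

\smallskip
(ii) The case $A=\emptyset$ above shows that every $g\in G$ is induced by an automorphism of $M$. Conversely, let $\sigma\in\aut(M)$. By Remark \ref{rem:unique}, on each finite set $f\sigma$ agrees with $gf$ for some $g\in G$. So $\sigma$ preserves the kernel of $f$, and it induces a permutation in the closure of $G$, which is $G$. Since $M$ is $\omega$-categorical, the kernel is definable.

Thus $\Omega$ is an imaginary sort of $M$, and its definable relations are exactly those of $N$. In particular, $d(f\bar a,f\bar b)$ has the same meaning in both structures.

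\smallskip
(iii) The first inequality is clear. For the second, we start with

\begin{clm}
If $\bar a\equiv\bar b$ and $\Theta(f\bar a,f\bar b)$, then $\bar a$ and $\bar b$ have the same type over some model.
\end{clm}

By compactness, it is enough to find, for each finite $C\subseteq M$, an isomorphic copy of $C$ in $M$ over which $\bar a$ and $\bar b$ have the same type. As $N$ is saturated, it contains an indiscernible sequence $(\bar u_i)_{i\in\mathbb N}$ starting with $f\bar a,f\bar b$. Since $L_0$ is finite, there are $i<j$ such that $\bar u_i$ and $\bar u_j$ have the same atomic $L_0$-type over $f(C)$. Choose $g\in G$ with $gf\bar a=\bar u_i$ and $gf\bar b=\bar u_j$.

Let $B$ be the substructure on the entries of $\bar a\bar b$, with the reading $gf|_B$. Amalgamate it over $\emptyset$ with a disjoint copy of $(C,f|_C)$ as in the proof of Lemma \ref{lem:amalgam}, placing $B^2$ strictly below $C^2$. In the amalgam $D$, consider the map which fixes $C$ and sends $\bar a$ to $\bar b$. It preserves $\trianglelefteq$, as well as all relations on tuples contained in $\bar a$ or in $C$. On a tuple meeting both $\bar a$ and $C$, it preserves each $R^*$ by the choice of $i$ and $j$. So it is a partial isomorphism. By homogeneity, $D$ embeds into $M$ over $B$, and the image of $C$ is as required. This proves the claim.

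Now let $n:=\max\{1,d(f\bar a,f\bar b)\}$ be finite. Take tuples $f\bar a=\bar v_0,\dots,\bar v_n=f\bar b$ in $N$ with $\Theta(\bar v_i,\bar v_{i+1})$ for all $i<n$. They all have the same type. So, by (ii), there are $\bar a_i\equiv\bar a$ with $f\bar a_i=\bar v_i$, and we can take $\bar a_0=\bar a$ and $\bar a_n=\bar b$. The claim and Fact \ref{fct:lascar}(i) give $d(\bar a,\bar b)\leq 2n$.

\smallskip
(iv) Let $\C\succ M$ be a monster model. Then $f(\C)$ is a monster model of $\Th(N)$, and, by Fact \ref{fct:lascar}(ii), the inequalities in (iii) hold for all small tuples of the same type in $\C$. Let $\bar m$ enumerate $M$, so that $f\bar m$ enumerates $N$ with repetitions. By Fact \ref{fct:lascar}(iii), an automorphism of $\C$ is Lascar strong if and only if the induced automorphism of $f(\C)$ is. So we obtain an injective homomorphism $\gal_L(\Th(M))\to\gal_L(\Th(N))$.

Every realization of $\tp(f\bar m)$ in $f(\C)$ is of the form $f\sigma\bar m$ with $\sigma\in\aut(\C)$. So the continuous map $S_{\bar m}(M)\to S_{f\bar m}(N)$ is onto, and hence it is a quotient map of compact Hausdorff spaces. By Fact \ref{fct:lascar}(iii), our homomorphism is onto and is a homeomorphism.
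\end{proof}

\begin{rem}
It follows that a countable $\omega$-categorical structure is coded if and only if it is interpretable in a finitely homogeneous structure. For the remaining implication, choose a representing tuple for each element, and pull back the atomic relations between the coordinates of these tuples.
\end{rem}

\section{Realizing Lascar groups: the compact case}\label{sec:compact}

Fix a prime $p$, and let $\F$ be the field with $p$ elements. Theorem \ref{thm:prop} is immediate from Theorem \ref{thm:transfer} and the following more precise statement.

\begin{prop}\label{prop:coded}
Let $\Gamma$ be a second countable pro-$p$ group. There are a countable set $\Omega$, a closed oligomorphic group $H\leq\Sym(\Omega)$, and a continuous epimorphism $\chi\colon H\to\Gamma$ such that:
\begin{enumerate}[label=(\roman*)]
\item there are finitely many $4$-ary relations on $\Omega$ such that finite tuples with the same atomic type are conjugate under $\ker\chi$;
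\item $\chi$ is the profinite completion of $H$;
\item $H$ is amenable.
\end{enumerate}
Hence, by Facts \ref{fct:KP} and \ref{fct:amenable}, the canonical structure of $H$ has a code of arity $4$ and has Lascar group $\Gamma$.
\end{prop}

We begin with the set $\Omega$ and the code, which do not depend on $\Gamma$. Let $\Lambda:=\Q\times\{0,1\}$, ordered lexicographically. Its elements are called \emph{levels}. A level is \emph{red} if its second coordinate is $0$, and \emph{blue} otherwise. Consider the set of variables
\[ V:=\{z_c: c\in\Lambda\}\cup\{x_{cd},\,y_{cd}: c,d\in\Lambda,\ d<c\}.\]
The \emph{level} of $z_c$, $x_{cd}$ and $y_{cd}$ is $c$. We partially order $V$ by putting $v\prec v'$ in exactly the following cases:
\begin{itemize}
\item the level of $v$ is smaller than the level of $v'$;
\item $v=x_{ce}$ and $v'=x_{cd}$ with $e<d$;
\item $v=y_{ce}$ and $v'=y_{cd}$ with $e>d$.
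\end{itemize}
So, within one level, the $x$'s and the $y$'s are ordered in opposite ways. Every antichain has at most three elements.

Let $\Omega$ be the vector space of finitely supported functions $V\to\F$, with standard basis $(\varepsilon_v)_{v\in V}$. We also regard each variable as a coordinate function on $\Omega$. For finite $E\subseteq\Lambda$, let $V_E$ be the set of variables all of whose indices are in $E$, and let $\Omega_E$ be the finite set of vectors supported in $V_E$. The group $S:=\aut(\Q,<)$ acts on $\Lambda$ through the first coordinate, and so it acts continuously on $V$ and $\Omega$.

Let $K_E$ be the set of maps $k\colon\Omega\to\Omega$ of the form
\[(k\omega)(v)=\omega(v)+k_v(\omega),\]
where $k_v=0$ for $v\notin V_E$, and $k_v$ depends only on the variables $v'\in V_E$ with $v'\prec v$. These maps are bijective and closed under composition, so $K_E$ is a finite group. The directed union $K:=\bigcup_EK_E$ is normalized by $S$.

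For $\omega\in\Omega$, let $\lead(\omega)\in\Omega$ agree with $\omega$ at the $\prec$-minimal elements of the support of $\omega$, and vanish elsewhere. Its support has size at most $3$. So the pairs $(\lead(\omega),\lead(\omega'))$ fall into finitely many $S$-orbits. For each such orbit $O$, define
\[R_O(\omega_1,\omega_2,\omega_3,\omega_4)\iff\bigl(\lead(\omega_1-\omega_2),\lead(\omega_3-\omega_4)\bigr)\in O.\]

\begin{lem}\label{lem:code}
Finite tuples $(\omega_i)$ and $(\omega'_i)$ with the same atomic type in the relations $R_O$ are conjugate under $KS$.
\end{lem}

\begin{proof}
For each $i,j$, take the increasing bijection from the rationals occurring in the support of $\lead(\omega_i-\omega_j)$ to those occurring in the support of $\lead(\omega'_i-\omega'_j)$. By assumption, the union of any two of these bijections is an increasing function. So the union of all of them extends to an element of $S$. After applying it, we may assume that $\lead(\omega_i-\omega_j)=\lead(\omega'_i-\omega'_j)$ for all $i,j$.

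Choose $E$ with both tuples in $\Omega_E$, and let $v\in V_E$. A vector vanishes on $\{v':v'\prec v\}$ if and only if its lead does, and in that case the vector and its lead have the same value at $v$. Hence, whenever $\omega_i$ and $\omega_j$ agree on $\{v':v'\prec v\}$, we have $\omega_i(v)-\omega_j(v)=\omega'_i(v)-\omega'_j(v)$. So there is a function $k_v$ of the variables in $V_E$ below $v$ with $k_v(\omega_i)=\omega'_i(v)-\omega_i(v)$ for all $i$. These functions define $k\in K_E$ with $k\omega_i=\omega'_i$ for all $i$.
\end{proof}

Next, we introduce a profinite group acting on $\Omega$. A \emph{path} is a sequence of levels $w=(c_0>\dots>c_n)$ with $n\geq0$. It is \emph{trivial} if $n=0$. The functions from the set of paths to $\F$ form an associative algebra under
\[(ab)(c_0,\dots,c_n):=\sum_{i=0}^n a(c_0,\dots,c_i)\,b(c_i,\dots,c_n).\]
Its unit $1$ is the indicator function of the trivial paths. Let $U$ be the set of functions equal to $1$ on all trivial paths, with the product topology. Restricting to the paths within finite sets of levels, we see that $U$ is an inverse limit of finite $p$-groups.

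Write $\mathcal A_c$ for the space of functions on the paths starting at $c$, and $b|_c\in\mathcal A_c$ for the restriction of $b\in U$. The formula above also defines $ab\in\mathcal A_c$ for $a\in\mathcal A_c$ and $b\in U$. For $a\in\mathcal A_c$ and $d<c$, define $a_d\in\mathcal A_d$ by $a_d(w):=a(c,w)$. Put
\[\Phi_a:=\sum_{c=c_0>\dots>c_n}a(c_0,\dots,c_n)\Bigl(\prod_{i<n}x_{c_ic_{i+1}}\,y_{c_ic_{i+1}}\Bigr)z_{c_n}.\]
At each point of $\Omega$ only finitely many terms are nonzero, and
\begin{equation}\label{eq:rec}
\Phi_a=a(c)z_c+\sum_{d<c}x_{cd}\,y_{cd}\,\Phi_{a_d}.
\end{equation}
Let $b\in U$ act on $\Omega$ by leaving all $x_{cd}$ and $y_{cd}$ unchanged, and by $z_c\circ b:=\Phi_{b|_c}$. Substituting one such formula into another shows that this is a group action. It preserves each $\Omega_E$, and the action of $b$ on $\Omega_E$ depends only on the values of $b$ on the paths in $E$. In particular, the action is continuous. Conjugation by $\alpha\in S$ takes $b$ to the function $w\mapsto b(\alpha^{-1}w)$.

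The key point is that $U$ is a continuous retract of the permutation group generated by $K$ and $U$.

\begin{lem}\label{lem:retraction}
There is a homomorphism $\theta\colon\langle K,U\rangle\to U$ which is trivial on $K$ and is the identity on $U$. If $g\in\langle K,U\rangle$ fixes $\Omega_E$ pointwise, then $\theta(g)$ agrees with $1$ on all paths in $E$.
\end{lem}

To prove it, we describe the coefficients of $\Phi_a$ in a way which is insensitive to $K$. In the next definition and lemma, a finite set $E$ is fixed, all levels and paths are taken in $E$, and all functions are defined on $\Omega_E$. Given a level $c$, we write $t$ for the tuple of variables of level less than $c$, and we put $x=(x_d)_{d<c}:=(x_{cd})_{d<c}$ and $y=(y_d)_{d<c}:=(y_{cd})_{d<c}$.

\begin{dfn}
By recursion on $c\in E$, we say that $\varphi\colon\Omega_E\to\F$ \emph{has symbol} $a\in\mathcal A_c$ if
\[\varphi=a(c)z_c+\psi(t,x,y)\]
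for some function $\psi$, and for each $d<c$ there is a function $\varphi_d$ with symbol $a_d$ such that
\begin{multline}\label{eq:diff}
\psi(t,x,y)-\psi(t,x',y)-\psi(t,x,y')+\psi(t,x',y')\\
=(x_d-x'_d)(y_d-y'_d)\,\varphi_d(t)
\end{multline}
whenever $x_e=x'_e$ for all $e<d$ and $y_e=y'_e$ for all $e>d$.
\end{dfn}

Here $\varphi_d$ depends only on variables of level at most $d$, so it is indeed a function of $t$.

\begin{lem}\label{lem:symbols}
Let $a\in\mathcal A_c$.
\begin{enumerate}[label=(\roman*)]
\item The pairs $(\varphi,a')$ such that $\varphi$ has symbol $a'\in\mathcal A_c$ form a vector space.
\item $\Phi_a$ has symbol $a$.
\item If $\varphi$ has symbol $a$ and $k\in K_E$, then $\varphi\circ k$ has symbol $a$.
\item If $\varphi$ has symbol $a$ and $b\in U$, then $\varphi\circ b$ has symbol $ab$.
\item Let $w$ be a path starting at $c$, and $E(w)$ the set of its levels. If $\varphi$ has symbol $a$ and vanishes on $\Omega_{E(w)}$, then $a(w)=0$.
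\end{enumerate}
\end{lem}

\begin{proof}
Each item is proved by induction on $c$. Item (i) is immediate.

(ii) By \eqref{eq:rec}, the left hand side of \eqref{eq:diff} equals
\[\sum_{e<c}(x_e-x'_e)(y_e-y'_e)\,\Phi_{a_e}(t).\]
The first factor vanishes for $e<d$, and the second for $e>d$. So we can take $\varphi_d=\Phi_{a_d}$.

(iii) On the variables of level at most $c$, the map $k$ has the form
\[(t,x,y,z_c)\mapsto\bigl(kt,\ \xi_t(x),\ \eta_t(y),\ z_c+k_{z_c}(t)\bigr).\]
So $\varphi\circ k=a(c)z_c+\tilde\psi$, where $\tilde\psi(t,x,y):=a(c)k_{z_c}(t)+\psi(kt,\xi_t(x),\eta_t(y))$. If $x$ and $x'$ agree below $d$, then so do $\xi_t(x)$ and $\xi_t(x')$, and their difference at $d$ is $x_d-x'_d$. The same holds for $\eta_t$, with ``above'' in place of ``below''. Hence $\tilde\psi$ satisfies \eqref{eq:diff} with $\varphi_d\circ k$, which has symbol $a_d$ by induction.

(iv) We have $\varphi\circ b=a(c)\Phi_{b|_c}+\psi(bt,x,y)$. The second summand satisfies \eqref{eq:diff} with $\varphi_d\circ b$, which has symbol $a_db$ by induction. So it has the symbol $a'$ given by $a'(c)=0$ and $a'_d=a_db$. By (i) and (ii), $\varphi\circ b$ has symbol $a(c)\,b|_c+a'$, which is $ab$.

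(v) If $w$ is trivial, then $a(w)=\varphi(\varepsilon_{z_c})-\varphi(0)=0$. Otherwise, write $w=(c,w')$ with $w'$ starting at $d$. Apply \eqref{eq:diff} with $x'=y'=0$, with $x$ and $y$ the unit vectors at $d$, and with $t$ supported in $V_{E(w')}$. This shows that $\varphi_d$ vanishes on $\Omega_{E(w')}$. Hence $a(w)=a_d(w')=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retraction}]
Let $g=g_1\cdots g_r$ with each $g_i$ in $K$ or in $U$. Let $b\in U$ be the product, in the same order, of the factors taken from $U$. Suppose that $g$ fixes $\Omega_{E_0}$ pointwise. It is enough to show that $b$ agrees with $1$ on the paths in $E_0$. Indeed, then $g=1$ implies $b=1$, so $\theta(g):=b$ is well defined and has the required properties.

Choose a finite $E\supseteq E_0$ such that the factors from $K$ lie in $K_E$, and let $c\in E_0$. On $\Omega_E$, the function $z_c$ has symbol $1|_c$ by Lemma \ref{lem:symbols}(ii). By (iii) and (iv), $z_c\circ g$ has symbol $b|_c$. So $z_c\circ g-z_c$ has symbol $b|_c-1|_c$. As this function vanishes on $\Omega_{E_0}$, item (v) finishes the proof.
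\end{proof}

Now we bring in $\Gamma$. It embeds into a countable product of finite $p$-groups, and each finite $p$-group embeds into a unitriangular matrix group over $\F$. Using block diagonal matrices, we can thus assume that $\Gamma$ is a closed subgroup of the group $\UT_{\mathbb N}(\F)$ of all upper unitriangular $\mathbb N\times\mathbb N$ matrices, with the product topology.

Call a path \emph{red} if its first and last levels are red. For natural numbers $i<j$, a red path has \emph{shape} $(i,j)$ if it has $j-i+1$ red levels and the numbers of blue levels between consecutive red ones are $i,i+1,\dots,j-1$, in this order. Every shape occurs, and a path has at most one shape. Let $\tilde\Gamma$ be the set of those $a\in U$ such that:
\begin{itemize}
\item $a$ vanishes on all nontrivial paths which are not red;
\item there is $\rho(a)\in\Gamma$ with $a(w)=\rho(a)_{ij}$ whenever $w$ has shape $(i,j)$.
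\end{itemize}
Let $\delta_w$ denote the indicator function of a path $w$.

\begin{lem}\label{lem:tilde}
$\tilde\Gamma$ is a closed subgroup of $U$ normalized by $S$, and $\rho\colon\tilde\Gamma\to\Gamma$ is a continuous, $S$-invariant epimorphism. Its kernel is topologically generated by the elements $1+\delta_w$, where $w$ is a nontrivial red path with no shape.
\end{lem}

\begin{proof}
Let $a,b\in\tilde\Gamma$. Every splitting of a nontrivial, non-red path into two parts has a nontrivial, non-red part. So $ab$ satisfies the first condition. If $w$ has shape $(i,j)$, then only splittings at red levels contribute to $(ab)(w)$, whence
\[(ab)(w)=\sum_{i\leq l\leq j}\rho(a)_{il}\,\rho(b)_{lj}.\]
Thus $\tilde\Gamma$ is a closed submonoid of the profinite group $U$, hence a subgroup, and $\rho$ is a homomorphism. Continuity, surjectivity and the statements about $S$ are clear.

Let $a\in\ker\rho$, and let $E$ be finite. If $w$ is a nontrivial path with $a(w)\neq0$, then $w$ is red and has no shape. Multiplying $a$ by a suitable power of $1+\delta_w$ makes it vanish at $w$, and changes no other value except on longer paths. Treating the paths in $E$ in order of length, we reach an element which agrees with $1$ on all of them.
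\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coded}]
Let $H_0:=\langle K,\tilde\Gamma\rangle S$, and let $H$ be the closure of $H_0$ in $\Sym(\Omega)$. By Lemma \ref{lem:code}, $H$ is oligomorphic.

Every element of $\langle K,U\rangle$ preserves the least level at which two given vectors differ. Suppose that $g\alpha$ fixes $\Omega_E$ pointwise, where $g\in\langle K,\tilde\Gamma\rangle$ and $\alpha\in S$. Considering the vectors $0$ and $\varepsilon_{z_c}$, we see that $\alpha$ fixes every $c\in E$. So $g$ fixes $\Omega_E$ pointwise. In particular, $\langle K,\tilde\Gamma\rangle\cap S$ is trivial, and we can define
\[\chi(g\alpha):=\rho(\theta(g)).\]
As $\theta$ commutes with conjugation by $S$, this is an epimorphism $H_0\to\Gamma$. It is continuous by the observation just made and Lemma \ref{lem:retraction}. Since $\Gamma$ is compact, $\chi$ extends continuously to $H$.

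\smallskip
(i) This follows from Lemma \ref{lem:code}, since $KS\leq\ker\chi$.

\smallskip
(ii) Let $H_1$ be an open normal subgroup of $H$ of finite index. It contains the pointwise stabilizer of some $\Omega_E$.

\begin{clm}
$H_1$ contains $S$, $\ker\rho$ and $K$.
\end{clm}

For $S$, apply Fact \ref{fct:pestov} to its action on $H/H_1$. Any finite set of levels can be moved off $E$ by an element of $S$. So each generator $1+\delta_w$ from Lemma \ref{lem:tilde}, and each $k\in K$ with $k(0)=0$, has a conjugate which fixes $\Omega_E$ pointwise. Hence all these elements lie in $H_1$, and so does $\ker\rho$. The group $K$ is generated by its elements fixing $0$ together with the translations $\tau_v$ by the vectors $\varepsilon_v$. Given $v$, choose $v'\prec v$, and let $k\in K$ be the linear map $\omega\mapsto\omega+\omega(v')\varepsilon_v$. Then $k\in H_1$, so $\tau_v=k\tau_{v'}k^{-1}\tau_{v'}^{-1}\in H_1$. This proves the claim.

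By the claim, the map $\tilde\Gamma\to H/H_1$ factors through a continuous homomorphism $\beta\colon\Gamma\to H/H_1$. The quotient map $H\to H/H_1$ agrees with $\beta\chi$ on $K$, $S$ and $\tilde\Gamma$, hence on $H$. So every continuous finite quotient of $H$ factors through $\chi$.

\smallskip
(iii) Let $\mathcal M$ be the compact space of regular Borel probability measures on a given $H$-flow. For finite $E$, the group $\langle K_E,\tilde\Gamma\rangle$ preserves the finite sets $\Omega_{E'}$ for all $E'\supseteq E$. So its closure is compact, and it has a fixed point in $\mathcal M$. These groups form a directed family. Hence the fixed points of $\langle K,\tilde\Gamma\rangle$ form a nonempty, closed, $S$-invariant subset of $\mathcal M$. By Fact \ref{fct:pestov}, one of them is fixed by $S$, and so by $H$.
\end{proof}

We finish this section with the application to reconstruction.

\begin{proof}[Proof of Corollary \ref{cor:reconstruction}]
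Take $p=3$. For $n\geq1$, let $P_n$ be the group $\F^{2n}\times\bigwedge^2\F^{2n}$ with multiplication
\[(v,\xi)(v',\xi'):=(v+v',\ \xi+\xi'+v\wedge v').\]
It has exponent $3$, and its commutators are the elements $(0,2v\wedge v')$. The central element $\zeta_n:=(0,\sum_{i\leq n}e_{2i-1}\wedge e_{2i})$ is a product of $n$ commutators, and, by rank, of no fewer.

Let $P:=\prod_nP_n$, and let $Z$ be the central subgroup of order $3$ generated by $\zeta:=(\zeta_n)_n$. Then $\zeta$ lies in the closure of the abstract commutator subgroup $[P,P]$, but not in $[P,P]$. So there is no continuous retraction of $P$ onto $Z$. On the other hand, $P/[P,P]$ is an $\F$-vector space, so there is an abstract retraction $r\colon P\to Z$.

Put $\Gamma:=P/Z$ and $Y:=P_1/\langle\zeta_1\rangle$. Then $Y$ is a finite quotient of $\Gamma$, and $P$ is the fiber product $\Gamma\times_YP_1$. Take $H$ and $\chi$ from Proposition \ref{prop:coded}, and let $H$ act diagonally on $\Omega\times Y$, by translations in the second coordinate. By Proposition \ref{prop:coded}(i), the canonical structure of this action has a code of arity $4$: use the given relations in the first coordinate, and unary predicates for the values of the second.

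Let $M$ be provided by Theorem \ref{thm:transfer}, and put $B:=\aut(M)$. By Theorem \ref{thm:transfer}(iv) and Fact \ref{fct:KP}, the composition $B\to H\to\Gamma$ is the profinite completion of $B$. There is a $B$-equivariant map $M\to Y$, so the image of $\sigma\in B$ in $Y$ is determined by the value of $\sigma$ at any one point of $M$. By strong amalgamation, the stabilizer of a point of $M$ fixes no other point, so $B$ has trivial center.

Consider the groups
\[B_1:=B\times_\Gamma P\cong B\times_YP_1\qquad\text{and}\qquad B_2:=B\times Z.\]
They are closed permutation groups on $M\sqcup P_1$ and $M\sqcup Z$, respectively, acting on the finite parts by left translation.

We check that the $B_1$-orbit of a tuple is determined by the orbits of its subtuples of length at most $6$. Suppose that these agree for $\bar a\bar u$ and $\bar a'\bar u'$, where $\bar a,\bar a'$ are from $M$ and $\bar u,\bar u'$ are from $P_1$. Then there are $\sigma\in B$ and $s\in P_1$ with $\sigma\bar a=\bar a'$ and $s\bar u=\bar u'$. If $\bar a$ or $\bar u$ is empty, we are done, as $B_1$ projects onto both factors. Otherwise, some $(\sigma',s')\in B_1$ takes $(a_1,u_1)$ to $(a'_1,u'_1)$. Then $s'=s$, and $\sigma'$ has the same image in $Y$ as $\sigma$. So $(\sigma,s)\in B_1$. The same property is obvious for $B_2$. Naming the finitely many orbits on tuples of length at most $6$, we get finitely homogeneous structures with automorphism groups $B_1$ and $B_2$.

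The map $(\sigma,\pi)\mapsto(\sigma,r(\pi))$ is an abstract isomorphism $B\times_\Gamma P\to B\times Z$. Both groups have center $Z$, and $B_2$ retracts continuously onto its center. Suppose that $B_1$ does too. By the open mapping theorem for Polish groups, the kernel of the retraction projects homeomorphically onto $B$. This gives a continuous homomorphism $B\to P$ lifting $B\to\Gamma$. It factors through the profinite completion of $B$, and so yields a continuous homomorphic section of $P\to\Gamma$. Hence $P$ retracts continuously onto $Z$, a contradiction.

Finally, bi-interpretable structures have topologically isomorphic automorphism groups \cite{AZ}.
\end{proof}

\section{Realizing Lascar groups: the non $G$-compact case}\label{sec:noncompact}

By Theorem \ref{thm:transfer}(iv), Theorem \ref{thm:main} follows from the next statement.

\begin{prop}\label{prop:noncompact}
There is a countable $\omega$-categorical structure $N^*$ which has a code of arity $4$ and whose theory is not $G$-compact.
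\end{prop}

Let $\Omega$, $H$ and $\chi$ be given by Proposition \ref{prop:coded} for the additive group $\Gamma=\Z_p$ of $p$-adic integers. We will place a copy of $\Omega$ over each point of a circle, in such a way that going once around the circle adds $1\in\Z_p$.

Let $J$ be the group of those $\sigma\in\aut(\Q,<)$ which commute with $q\mapsto q+1$. Every increasing bijection between two finite subsets of $\Q$ of diameter less than $1$ extends to an element of $J$. Put $I:=\Q\cap[0,1)$. For $\sigma\in J$ and $i\in I$, write
\[\sigma(i)=\bar\sigma(i)+\nu(\sigma,i)\qquad\text{with }\bar\sigma(i)\in I\text{ and }\nu(\sigma,i)\in\Z.\]
Then $\nu(\sigma\tau,i)=\nu(\sigma,\bar\tau(i))+\nu(\tau,i)$. Hence the permutations of $I\times\Omega$ of the form
\begin{equation}\label{eq:wreath}
(i,\omega)\mapsto(\bar\sigma(i),h_i\omega),\qquad\text{where }\sigma\in J,\ h_i\in H,\ \chi(h_i)=\nu(\sigma,i),
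\end{equation}
make up a group $H^*$. As $\chi$ is onto, every $\sigma\in J$ occurs in \eqref{eq:wreath}. Let $N^*$ be $I\times\Omega$ with all $H^*$-invariant relations.

\begin{lem}
$N^*$ is $\omega$-categorical and has a code of arity $4$.
\end{lem}

\begin{proof}
Take the preorder comparing first coordinates, and the relations from Proposition \ref{prop:coded}(i) on quadruples lying in a single fiber $\{i\}\times\Omega$. Consider two finite tuples with the same atomic type. Some $\sigma\in J$ sends the first coordinates of one to those of the other, and then $\nu(\sigma,i)=0$ for each such coordinate $i$. For these $i$, choose $h_i\in\ker\chi$ matching the corresponding parts of the two tuples. Choose the remaining $h_i$ arbitrarily, subject to \eqref{eq:wreath}. So the tuples are conjugate under $H^*$. In particular, $H^*$ is oligomorphic.
\end{proof}

For $n\geq1$, the group $J$ acts on the circle $C_n:=\Q/p^n\Z$.

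\begin{lem}\label{lem:circles}
Each $C_n$ is the quotient of a definable set in $N^*$ by a definable equivalence relation, in such a way that the permutation \eqref{eq:wreath} acts on $C_n$ as $\sigma$.
\end{lem}

\begin{proof}
By continuity of $\chi$, there is a nonempty finite tuple $\bar s$ in $\Omega$ whose stabilizer in $H$ is contained in $\chi^{-1}(p^n\Z_p)$. Write $(i,h\bar s)$ for the copy of $h\bar s$ in the fiber over $i$. The set $X_n:=\{(i,h\bar s):i\in I,\ h\in H\}$ is $H^*$-invariant. Identifying $\Z_p/p^n\Z_p$ with $\Z/p^n\Z\subseteq C_n$, we get a well defined surjection
\[\pi_n\colon X_n\to C_n,\qquad\pi_n(i,h\bar s):=i+\chi(h).\]
For a permutation as in \eqref{eq:wreath}, we have
\[\pi_n(\bar\sigma(i),h_ih\bar s)=\bar\sigma(i)+\nu(\sigma,i)+\chi(h)=\sigma(i)+\chi(h)=\sigma\bigl(\pi_n(i,h\bar s)\bigr).\]
So the kernel of $\pi_n$ is $H^*$-invariant, and the action is as stated.
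\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noncompact}]
We work in $(N^*)^{eq}$. Let $\dist$ be the usual distance on $C_n$, a circle of length $p^n$. The relation $\dist(e,e')<1$ is $J$-invariant, so it is definable by Lemma \ref{lem:circles}. Any sufficiently long finite sequence in $C_n$ has two terms at distance less than $1$. So $\Theta(e,e')$ implies $\dist(e,e')<1$, and therefore
\begin{equation}\label{eq:lower}
d(e,e')\geq\dist(e,e')\qquad\text{for all }e,e'\in C_n.
\end{equation}

For $q\in\Q$, let $\bar e(q):=(q+p^n\Z)_{n\geq1}\in\prod_nC_n$. Suppose that $q<q'<q+1$, and extend $q,q'$ to an increasing sequence $(q_j)_{j\in\mathbb N}$ in $[q,q+1)$. Any two finite subsequences of the same length are conjugate under $J$. So, by Lemma \ref{lem:circles}, the sequence $(\bar e(q_j))_j$ is indiscernible. It follows that all the tuples $\bar e(q)$ have the same Lascar strong type.

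Now take $\lambda\in\Z_p\setminus\Z$. Let $\lambda_n\in\Z/p^n\Z\subseteq C_n$ be its residue, and put $\bar\lambda:=(\lambda_n)_{n\geq1}$. The Kim-Pillay strong type of $\bar e(0)$ is type-definable over $\bar e(0)$ and contains $\bar e(m)$ for all $m\in\Z$. Every finite part of $\bar\lambda$ agrees with the corresponding part of some such $\bar e(m)$. So $\bar\lambda$ and $\bar e(0)$ have the same Kim-Pillay strong type.

Suppose that $d(\bar e(0),\bar\lambda)=l<\infty$. By \eqref{eq:lower}, for each $n$ there is an integer $m$ with $|m|\leq l$ and $\lambda\equiv m\pmod{p^n}$. One $m$ works for infinitely many $n$, so $\lambda=m\in\Z$, a contradiction. Thus $\bar\lambda$ and $\bar e(0)$ have different Lascar strong types.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Let us note that the intermediate structure $N^*$ is tame in another sense.

\begin{rem}
$\Th(N^*)$ has NIP. So there is an $\omega$-categorical NIP theory which is not $G$-compact.
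\end{rem}

\begin{proof}
It is enough to bound the number of atomic $1$-types of the code over a finite set polynomially in its size. The preorder contributes a linear factor, so we can work in $\Omega$ with the relations $R_O$.

Let $X\subseteq\Omega$ be finite and nonempty, and let $\omega\notin X$. Let $c$ be the largest level such that $\omega$ agrees with some element of $X$ at all levels below $c$, and let $X'$ be the set of such elements. Choose $\eta\in X'$ agreeing with $\omega$ on a longest $\prec$-initial segment of the variables $x_{cd}$, and choose $\eta'\in X'$ in the same way for the variables $y_{cd}$.

For $\upsilon\in X\setminus X'$, we have $\lead(\omega-\upsilon)=\lead(\eta-\upsilon)$. For $\upsilon\in X'$, the choice of $\eta$ ensures that the leading $x$-terms of level $c$ do not cancel in the sum $(\omega-\eta)+(\eta-\upsilon)$. The same holds for the $y$-terms with $\eta'$, and the $z_c$-coordinates simply add. So all the vectors $\lead(\omega-\upsilon)$ are determined by $\eta$, $\eta'$ and the pair $(\lead(\omega-\eta),\lead(\omega-\eta'))$. The atomic type of $\omega$ over $X$ therefore depends only on $\eta$, $\eta'$ and the $S$-orbit of this pair over the $O(|X|^2)$ rationals occurring in the leads of differences of elements of $X$. There are polynomially many possibilities.
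\end{proof}

We have not determined all Lascar groups of finitely homogeneous structures. By Theorem \ref{thm:transfer}, they are exactly the Lascar groups of coded structures. Our codes come from unipotent groups, and we do not know how to go beyond them.

\begin{ques}
Is every second countable profinite group the Lascar group of a finitely homogeneous structure? What about $\prod_p\Z/p\Z$, or a product of infinitely many nonabelian finite simple groups?
\end{ques}

The age constructed in Section \ref{sec:transfer} is defined by conditions on finite sets of all sizes. So our proofs also leave the following open.

\begin{ques}
Is the theory of a finitely homogeneous structure $G$-compact if its age is described by finitely many forbidden substructures? Is it $G$-compact if the language is binary?
\end{ques}

\end{document}
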